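# The interface temperature in two-phase heat conduction: expansion to all orders, and classification of stationary isothermic interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two media with conductivities $\sigma_\pm$ start at temperatures $1$ and $0$. Sakaguchi found the first two terms of the short-time expansion of the temperature on a $C^2$ interface. We obtain the expansion to every order, assuming only that the interface has a Taylor expansion in measure at the one point considered. For $\sigma_+\ne\sigma_-$ we deduce that every stationary isothermic $C^1$ piece of interface has constant principal curvatures. We also classify all measurable sets whose whole interface is stationary isothermic.

## 1. Introduction

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be measurable. Let $\sigma$ be measurable with $0<\mu\le\sigma\le M$, and let $u$ be the bounded solution of
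$$u_t=\operatorname{div}(\sigma\nabla u)\ \text{ in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=\chi_\Omega .$$
It is continuous for $t>0$. Fix $\sigma_\pm\in[\mu,M]$. For a set $E$ put $\sigma_E=\sigma_+\chi_E+\sigma_-(1-\chi_E)$, and write
$$\alpha=\sqrt{\sigma_+},\qquad \beta=\sqrt{\sigma_-},\qquad c=\frac{\alpha\beta}{\alpha+\beta}.$$

A *$C^k$ piece of interface* is a connected $C^k$ hypersurface $S$ such that, near each of its points, $\sigma=\sigma_\Omega$ and $\Omega$ agrees almost everywhere with one side of $S$. The principal curvatures $\kappa_i$ are taken with respect to the outward normal, so a ball of radius $R$ has $\kappa_i=-1/R$. We put $p_j=\sum_{i=1}^{N-1}\kappa_i^j$.

### Previous results

Sakaguchi [14] proved that, locally uniformly on a $C^2$ piece of interface,
$$u(x,t)=\frac{\alpha}{\alpha+\beta}+\frac{c}{\sqrt\pi}\,p_1(x)\sqrt t+o(\sqrt t).\tag{1}$$
The case $\sigma_+=\sigma_-$ goes back to Evans [8]. The recent analogue for nonlinear diffusion [15] also has two terms and assumes $C^2$ regularity. To my knowledge, (1) is the best pointwise result for the two-phase problem.

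An interface is *stationary isothermic* if $u(x,t)=a(t)$ on it for all $t>0$. By (1), such a $C^2$ interface has constant mean curvature. When $\sigma=\sigma_\Omega$ and $\sigma_+\neq\sigma_-$, a stationary isothermic $\partial\Omega$ is known to be:

- a sphere, if $\Omega$ is a bounded $C^{2,\alpha}$ domain (Kang–Sakaguchi [9]);
- a sphere, if $\partial\Omega$ is $C^0$ and has a bounded $C^2$ component whose inside or outside lies in one phase [14];
- a hyperplane, if it is connected and uniformly $C^2$ and $a(t)$ is constant (Cavallina–Sakaguchi–Udagawa [4], with the regularity lowered in [14]);
- a hyperplane, if it is an entire $C^2$ graph and either $N\le8$ or the gradient is bounded [14].

Bisterzo and Sakaguchi [2] have related results for regular domains in the sphere and in hyperbolic space.

### New results

**Theorem 1.** Let $m\ge0$ be an integer, and suppose $\sigma=\sigma_\Omega$ near a point $x$. Let $P$ be a set with $x\in\partial P$ which, near $x$, is one side of a $C^\infty$ hypersurface $S$. Suppose that
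$$|(\Omega\triangle P)\cap B_r(x)|=o(r^{N+m})\quad\text{as }r\to0.\tag{2}$$
Then
$$u(x,t)=\sum_{j=0}^m a_j(x)\,t^{j/2}+o(t^{m/2})\quad\text{as }t\to0.\tag{3}$$
The $a_j$ are local invariants of $S$, given by the recursion (10) below. The first four are
$$a_0=\frac{\alpha}{\alpha+\beta},\qquad a_1=\frac{c}{\sqrt\pi}\,p_1,\qquad a_2=\frac{c(\beta-\alpha)}8\,(p_1^2+2p_2),$$
$$a_3=\frac{c}{12\sqrt\pi}\Big[(\alpha^2-\alpha\beta+\beta^2)(4p_3-p_1^3+6\Delta_Sp_1)+(\beta-\alpha)^2p_1(p_1^2+2p_2)\Big].$$
If the measure in (2) is $O(r^{N+m+\theta})$ with $0<\theta\le1$, the remainder in (3) is $O(t^{(m+\theta)/2})$. On a $C^{m+1}$ piece of interface, (3) holds locally uniformly.

The case $m=1$ contains (1), and $\Omega$ need not be a subgraph near $x$, or even have finite perimeter. For example, (1) holds at almost every boundary point of a convex body, by Alexandrov's theorem. The case $m=0$ applies at every reduced boundary point of a set of finite perimeter.

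In (2), $o$ cannot be replaced by $O$. Take $\sigma\equiv1$ and $x=0$. Add to $\{x_N<0\}$ the balls with centres $r_ie_N$ and radii $\frac12r_i^{1+m/N}$, where $r_i\le1$ and $r_{i+1}/r_i\to0$. The Gaussian formula shows that $t^{-m/2}(u(0,t)-\frac12)$ stays away from $0$ along $t=r_i^2$ and tends to $0$ along $t=r_ir_{i+1}$.

Call a hypersurface a *model* if it is a hyperplane or is congruent to $S^{k-1}(R)\times\mathbb R^{N-k}$ with $2\le k\le N$.

**Theorem 2.** Let $\sigma_+\ne\sigma_-$ and let $S$ be a $C^2$ piece of interface. The following are equivalent.

1. There are times $t_i\to0$ such that $u(x,t_i)-u(y,t_i)=o(t_i^{(N-1)/2})$ for all $x,y\in S$.
2. $S$ is an open subset of a model.
3. $u(x,t)-u(y,t)=O(t^n)$ as $t\to0$, for all $n$ and all $x,y\in S$.

For a general measurable $\Omega$, define the open sets
$$\Omega^+=\{x:|B_r(x)\setminus\Omega|=0\text{ for some }r>0\},\qquad \Omega^-=\{x:|B_r(x)\cap\Omega|=0\text{ for some }r>0\}.$$
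The *interface* is the closed set $\Sigma=\mathbb R^N\setminus(\Omega^+\cup\Omega^-)$. It is contained in $\partial\Omega$.

**Theorem 3.** Let $\sigma_+\ne\sigma_-$ and $\sigma=\sigma_\Omega$, where $\Omega$ and its complement have positive measure. Then $\Sigma$ is stationary isothermic if and only if, up to a null set and a rigid motion, $\Omega$ or its complement is one of the following:

- a half-space;
- a slab, solid cylinder or ball $\{x_1^2+\dots+x_k^2<R^2\}$, with $1\le k\le N$;
- a periodic laminate $\bigcup_{n\in\mathbb Z}\{nT<x_1<nT+\ell\}$, with $0<\ell<T$.

No regularity, boundedness or connectedness is assumed, so Theorem 3 contains the four results listed above. There is also a local statement for rough sets.

**Theorem 4.** Let $\sigma_+\ne\sigma_-$ and let $\sigma=\sigma_\Omega$ in a ball $B$. Suppose that $u(\cdot,t_i)$ is constant on $\Sigma\cap B$ for each term of a sequence $t_i\to0$. Then $\Sigma$ coincides with a model near every point of $B$ at which (2) holds with $m=0$. In particular, every $C^1$ piece of interface in $B$ is an open subset of a model.

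Theorems 2–4 fail for $\sigma_+=\sigma_-$, because the helicoid is then stationary isothermic [12].

### Sources and tools

The transport equations in Section 3 are the WKB equations used for this problem in [3, 4]. Determining the curvatures inductively from heat asymptotics is an idea found in [4] and in Savo's work on the constant flow property [16]. The Kirchhoff-type substitution $\sigma(u-a)$ appears, for regular domains and time-integrated solutions, in [2].

The main new ingredients are a stability estimate that is linear in the measure of the perturbation (Section 2) and the exclusion of singular points (Section 6).

Besides standard elliptic and parabolic theory, we use three published results.

**(A)** [1, 6] The heat kernel $g$ of $L=-\operatorname{div}(\sigma\nabla)$ is positive and symmetric, has integral $1$, and satisfies
$$g(x,y,t)+t|\partial_tg(x,y,t)|\le Ct^{-N/2}e^{-|x-y|^2/(Ct)},\qquad C=C(N,\mu,M).$$
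In particular $|u_t|\le C/t$. Since $u_t$ solves the same equation as $u$, it is locally Hölder continuous for $t>0$, by Nash's theorem.

**(B)** [10, 11]; see also [7]. Let $P=\{x_N<\varphi(x')\}$ with $\varphi\in C_c^\infty(\mathbb R^{N-1})$. If $0<r\le1$ and $\operatorname{div}(\sigma_P\nabla h)=f$ weakly in a ball $B_{2r}$, then
$$\|\nabla h\|_{L^\infty(B_r)}\le C\big(r^{-1}\|h\|_{L^\infty(B_{2r})}+r\|f\|_{L^\infty(B_{2r})}\big),$$
where $C$ depends only on $N,\mu,M,\|\varphi\|_{C^2}$.

**(C)** (Levi-Civita and Segre; see [5, Chapter 3].) A connected hypersurface of $\mathbb R^N$ with constant principal curvatures is an open subset of a model.

## 2. A linear stability estimate

Let $P$ be as in (B). Put $L_P=-\operatorname{div}(\sigma_P\nabla)$ and $v=e^{-tL_P}\chi_P$. Define
$$E=(\Omega\triangle P)\cup\{\sigma\ne\sigma_P\},\qquad \mathcal E(x,s)=s^{-N/2}\int_Ee^{-\delta|y-x|/\sqrt s}\,dy .$$
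In this section $\delta\in(0,1]$ is small, and $\delta$ and $C$ depend only on $N,\mu,M,\|\varphi\|_{C^2}$.

The gradient of $g$ may be unbounded. The next lemma shows that, on average over $E$, it behaves as if it were bounded.

**Lemma 5.** For $0<s\le1$ we have $g(x,\cdot,s)\in W^{1,1}(\mathbb R^N)$ and
$$\int_E|\nabla_yg(x,y,s)|\,dy\le Cs^{-1/2}\mathcal E(x,s).$$

*Proof.* Translate, and dilate by $s^{-1/2}\ge1$. This preserves the estimates in (A) and (B), so we may assume $x=0$ and $s=1$.

The function $G=g(0,\cdot,1)\in H^1$ satisfies $(1+L)G=f$, where $f=G-\partial_tg(0,\cdot,1)$. By (A), $|f|\le Ce^{-|y|}$. Let
$$\tilde G=(1+L_P)^{-1}f=\int_0^\infty e^{-\tau}e^{-\tau L_P}f\,d\tau .$$
The Gaussian bound gives $|e^{-\tau L_P}f|\le Ce^{C\delta^2\tau}e^{-\delta|y|}$. Hence $|\tilde G|\le Ce^{-\delta|y|}$ for small $\delta$, and by (B),
$$|\nabla\tilde G|\le Ce^{-\delta|y|}.\tag{4}$$

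The difference $\phi=G-\tilde G\in H^1$ solves
$$(1+L)\phi=\operatorname{div}\big((\sigma-\sigma_P)\nabla\tilde G\big).$$
Test this equation with $\rho\phi$, where $\rho=e^{\delta\min(|y|,n)}$. Since $|\nabla\rho|\le\delta\rho$,
$$\int\rho(\phi^2+\mu|\nabla\phi|^2)\le \delta M\int\rho|\phi||\nabla\phi|+M\int_E\rho|\nabla\tilde G|\,(|\nabla\phi|+\delta|\phi|).$$
For small $\delta$, Young's inequality absorbs the terms containing $\phi$ into the left side. Letting $n\to\infty$ and using (4), we get
$$\int e^{\delta|y|}|\nabla\phi|^2\le C\int_Ee^{\delta|y|}|\nabla\tilde G|^2\le C\,\mathcal E(0,1).\tag{5}$$
By Cauchy–Schwarz,
$$\int_E|\nabla\phi|\le\Big(\int_Ee^{-\delta|y|}\Big)^{1/2}\Big(\int e^{\delta|y|}|\nabla\phi|^2\Big)^{1/2}\le C\,\mathcal E(0,1).$$
Together with (4), this is the claimed bound. Estimates (4) and (5) also give $\nabla G\in L^1$. ∎

**Proposition 6.** For $x\in\mathbb R^N$ and $0<t\le1$,
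$$|u(x,t)-v(x,t)|\le C\,\mathcal E(x,t)+C\int_0^t\frac{\mathcal E(x,s)}{\sqrt{s(t-s)}}\,ds.\tag{6}$$

*Proof.* We have $|v|\le1$ and $|v_s|\le C/s$. So (B) with $r=\sqrt s$ gives $|\nabla v(\cdot,s)|\le Cs^{-1/2}$. Put
$$I(s)=\int g(x,y,t-s)\,v(y,s)\,dy,\qquad 0<s<t.$$
Then $I(t-)=v(x,t)$ and $I(0+)=\int_Pg(x,y,t)\,dy$. By (A), $|I(0+)-u(x,t)|\le C\mathcal E(x,t)$.

Since $g\in W^{1,1}$ and $v\in W^{1,\infty}$ in the variable $y$, each can be used as a test function in the equation of the other. This gives
$$I'(s)=\int(\sigma-\sigma_P)\,\nabla_yg(x,y,t-s)\cdot\nabla v(y,s)\,dy .$$
By Lemma 5, $|I'(s)|\le Cs^{-1/2}(t-s)^{-1/2}\mathcal E(x,t-s)$. Integrating proves (6). ∎

## 3. Proof of Theorem 1

### The coefficients

Let $S$ be a smooth piece of $\partial P$, and let $d$ be the signed distance to $S$, positive outside $P$. In normal coordinates,
$$\Delta=\partial_d^2+\eta\,\partial_d+\Delta_d,\qquad \eta=\Delta d=-\sum_i\frac{\kappa_i}{1-\kappa_id}=-\sum_{i\ge1}p_id^{i-1}.\tag{7}$$
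Here $\Delta_d$ is the Laplace–Beltrami operator of the parallel hypersurface at distance $d$.

Put $\mathcal T=2\partial_d+\eta$. For $f\in C^\infty(S)$, define $K_jf$ near $S$ by solving the following linear ordinary differential equations along the normals:
$$\mathcal TK_0f=0,\quad K_0f|_S=f;\qquad \mathcal TK_jf=\Delta K_{j-1}f,\quad K_jf|_S=0\quad(j\ge1).\tag{8}$$
For $j\ge1$ set
$$\Lambda_jf=\partial_dK_{j-1}f\big|_S,\qquad \omega_j=\frac{\beta^j-(-\alpha)^j}{\alpha+\beta}.\tag{9}$$
The coefficients are defined by
$$b_0=\frac\alpha{\alpha+\beta},\qquad b_j=c\,\omega_j\Lambda_j1+\sum_{i=1}^{j-1}\omega_{i+1}\Lambda_ib_{j-i},\qquad a_j=\frac{b_j}{\Gamma(1+j/2)}.\tag{10}$$

To compute the first ones, let $J=\exp(-\frac12\int_0^d\eta)=1+\frac12p_1d+\cdots$. Then $K_0f=fJ$, and
$$\partial_d^2J+\eta\,\partial_dJ=VJ,\qquad V=-\tfrac12\partial_d\eta-\tfrac14\eta^2.$$
Hence
$$\Lambda_1f=\tfrac12p_1f,\qquad \Lambda_2f=\tfrac12\Delta_Sf+\big(\tfrac14p_2-\tfrac18p_1^2\big)f .$$
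Next, $K_11=JY$, where $Y|_S=0$ and $2\partial_dY=V+J^{-1}\Delta_dJ$. Therefore
$$\Lambda_31=\tfrac12\partial_d^2Y\big|_S=\tfrac14p_3-\tfrac18p_1p_2+\tfrac18\Delta_Sp_1 .$$
Substituting in (10) gives
$$b_1=\frac c2p_1,\qquad b_2=\frac{c\,\omega_2}8(p_1^2+2p_2),$$
$$b_3=\frac c{16}\big[\omega_3(4p_3-p_1^3+6\Delta_Sp_1)+\omega_2^2\,p_1(p_1^2+2p_2)\big].$$
These yield the formulas stated in Theorem 1.

### The smooth case

**Proposition 7.** Let $P$ and $v$ be as in Section 2, and let $S=\partial P$. For $n\ge0$, $x\in S$ and $0<t\le1$,
$$\Big|v(x,t)-\sum_{j=0}^na_j(x)t^{j/2}\Big|\le C_nt^{(n+1)/2}.$$
The constant $C_n$ is uniform for $\varphi$ in a bounded subset of $C_c^\infty$.

*Proof.* For $\xi\ge0$ put
$$\Phi_{-1}(\xi,t)=(\pi t)^{-1/2}e^{-\xi^2/4t},\qquad \Phi_j(\xi,t)=\int_\xi^\infty\Phi_{j-1}(\xi',t)\,d\xi'\quad(j\ge0).$$
Each $\Phi_j$ solves the one-dimensional heat equation, and $0\le\Phi_j\le\Phi_j(0,t)=t^{j/2}/\Gamma(1+j/2)$.

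Outside $P$ set $\gamma=\beta$ and $\tilde b_0=b_0$. Inside $P$ set $\gamma=-\alpha$ and $\tilde b_0=b_0-1$. On both sides set $\tilde b_j=b_j$ for $j\ge1$. Then, on both sides,
$$\gamma^2=\sigma_P,\qquad d/\gamma\ge0,\qquad \gamma\tilde b_0=c.$$
Let $\zeta(d)$ be a cutoff that equals $1$ near $S$ and is supported in a tubular neighbourhood. Define
$$U=\chi_P+\zeta(d)\sum_{j=0}^nA_j\,\Phi_j(d/\gamma,t),\qquad A_j=\sum_{i=0}^j\gamma^iK_i\tilde b_{j-i}.$$
On each side, the $A_j$ and their derivatives are bounded on the support of $\zeta$. Both traces of $U$ on $S$ equal $\sum_{j\le n}a_jt^{j/2}$. Thus $U(\cdot,t)$ is Lipschitz. As $t\to0$, it tends boundedly to $\chi_P$ off $S$.

Off $S$, direct differentiation gives
$$(\partial_t-\gamma^2\Delta)\big(A\,\Phi_j(d/\gamma,t)\big)=\gamma(\mathcal TA)\Phi_{j-1}-\gamma^2(\Delta A)\Phi_j .$$
By (8), $\mathcal TA_0=0$ and $\mathcal TA_j=\gamma\Delta A_{j-1}$. The sum over $j$ therefore telescopes to $-\gamma^2(\Delta A_n)\Phi_n=O(t^{n/2})$. The terms containing derivatives of $\zeta$ are exponentially small.

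On $S$, the one-sided fluxes are
$$\gamma^2\partial_dU=\sum_{j=0}^n\Big(-\gamma\tilde b_j+\sum_{i=1}^j\gamma^{i+1}\Lambda_i\tilde b_{j-i}\Big)\Phi_{j-1}(0,t)+O(t^{n/2}).$$
For $j=0$ the bracket equals $-c$ on both sides. For $j\ge1$, its outer value minus its inner value is
$$(\alpha+\beta)\Big(-b_j+c\,\omega_j\Lambda_j1+\sum_{i=1}^{j-1}\omega_{i+1}\Lambda_ib_{j-i}\Big)=0.$$
Hence, in the weak sense,
$$U_t+L_PU=F_1+F_2\,\mathcal H^{N-1}|_S,\qquad |F_1|,|F_2|\le Ct^{n/2}.$$

By (A), the heat kernel of $L_P$ at time $\tau$ has integral at most $C\tau^{-1/2}$ over $S$. Duhamel's formula, justified as in Proposition 6, now gives
$$|U-v|\le C\int_0^ts^{n/2}\big(1+(t-s)^{-1/2}\big)\,ds\le Ct^{(n+1)/2}.\qquad∎$$

### The general case

After a rigid motion, and after changing $P$ away from $x$, we may assume that $P$ is as in (B). Near $x$ we have $E=\Omega\triangle P$. By (2), the function $\epsilon(r)=r^{-N-m}|E\cap B_r(x)|$ is bounded on $(0,\infty)$ and tends to $0$ as $r\to0$. Fubini's theorem and dominated convergence give
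$$\mathcal E(x,s)=\delta s^{m/2}\int_0^\infty e^{-\delta r}r^{N+m}\epsilon(r\sqrt s)\,dr=o(s^{m/2}).\tag{11}$$
So $u(x,t)-v(x,t)=o(t^{m/2})$ by (6), and (3) follows from Proposition 7. The same computation with $m+\theta$ in place of $m$ gives the remainder $O(t^{(m+\theta)/2})$.

On a $C^{m+1}$ piece of interface, write the interface as a graph over its tangent plane at $x$. Take $\varphi$ to be its Taylor polynomial of degree $m+1$ times a fixed cutoff. For $x$ in a compact set, these functions $\varphi$ form a bounded subset of $C_c^\infty$, and $\epsilon(r)\to0$ uniformly. Hence (3) is locally uniform. ∎

## 4. Proof of Theorem 2

**Lemma 8.** Let $S$ be smooth and connected, let $n\ge1$, and suppose that $p_1,\dots,p_{n-1}$ are constant on $S$. Then $b_0,\dots,b_{n-1}$ are constant, and so is
$$b_n-c\,\omega_n\frac{(n-1)!}{2^n}\,p_n .$$

*Proof.* Let $\sum_lk_{j,l}d^l$ be the Taylor series of $K_j1$ in $d$, with $k_{j,l}\in C^\infty(S)$. Then $k_{0,0}=1$, $k_{j,0}=0$ for $j\ge1$, and $\Lambda_j1=k_{j-1,1}$. Put $k_{-1,l}=0$.

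For $l\ge1$, compare the coefficients of $d^{l-1}$ in (8), using (7):
$$2l\,k_{j,l}=l(l+1)k_{j-1,l+1}+\sum_{i=1}^lp_i\big(k_{j,l-i}-(l+1-i)k_{j-1,l+1-i}\big)+R_{j,l}.\tag{12}$$
The term $R_{j,l}$ comes from $\Delta_d$. It vanishes if $k_{j-1,0},\dots,k_{j-1,l-1}$ are constant.

By induction on $j+l$, and on $j$ for fixed $j+l$, (12) shows that $k_{j,l}$ is constant whenever $j+l<n$. For $j+l=n$ it gives, modulo constants,
$$k_{0,n}\equiv\frac{p_n}{2n},\qquad k_{j,l}\equiv\frac{l+1}2\,k_{j-1,l+1}\quad(j,l\ge1).$$
Thus $\Lambda_j1$ is constant for $j<n$, and $\Lambda_n1\equiv2^{-n}(n-1)!\,p_n$. The operators $\Lambda_j$ are linear, so the lemma follows from (10). ∎

*Statement 1 implies statement 2.* Since $N-1\ge1$, Theorem 1 with $m=1$ shows that $p_1$ is constant. A $C^2$ hypersurface of constant mean curvature is smooth. Theorem 1 with $m=N-1$ then shows that $b_1,\dots,b_{N-1}$ are constant.

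Since $\alpha\ne\beta$, no $\omega_n$ vanishes. Lemma 8 therefore shows successively that $p_2,\dots,p_{N-1}$ are constant. By Newton's identities the principal curvatures are constant, and (C) applies.

*Statement 2 implies statement 3.* All the $p_n$ are constant, so all the $b_n$ are constant by Lemma 8. Now apply Theorem 1 for every $m$.

Finally, statement 3 clearly implies statement 1. ∎

## 5. Rough isothermic interfaces and the proof of Theorem 4

We modify $\Omega$, and $\sigma$ with it, on a null set so that $\Omega^+\subset\Omega\subset\mathbb R^N\setminus\Omega^-$.

**Lemma 9.** Let $\sigma=\sigma_\Omega$ in an open set $B$. Suppose that, for some $t>0$, $u(\cdot,t)$ equals a constant $a(t)$ on $\Sigma\cap B$. Then
$$h^t:=\sigma\,\big(u(\cdot,t)-a(t)\big)\in C^2(B),\qquad \Delta h^t=u_t(\cdot,t).$$
If $z\in\Sigma\cap B$ and $\nabla h^t(z)\ne0$, then near $z$ the set $\Sigma$ is a $C^2$ piece of interface.

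*Proof.* The function $f=u(\cdot,t)-a(t)$ is continuous, lies in $H^1_{\rm loc}$, and vanishes on $\Sigma\cap B$. In particular $h^t=\sigma f$ is continuous.

The truncation $f_\varepsilon=\operatorname{sgn}(f)(|f|-\varepsilon)_+$ vanishes near $\Sigma\cap B$, and $\sigma$ is locally constant in $B\setminus\Sigma$. Hence $\nabla(\sigma f_\varepsilon)=\sigma\nabla f_\varepsilon$. Letting $\varepsilon\to0$ gives $\nabla h^t=\sigma\nabla u$, and so $\Delta h^t=u_t$. Since $u_t$ is locally Hölder continuous, $h^t\in C^2$.

Suppose $\nabla h^t(z)\ne0$. Near $z$, the zero set of $h^t$ is then a $C^2$ hypersurface containing $\Sigma$. Its two sides are connected and miss $\Sigma$, so each lies in $\Omega^+$ or in $\Omega^-$. They lie in different phases because $z\in\Sigma$. Thus the hypersurface coincides with $\Sigma$ near $z$. ∎

*Proof of Theorem 4.* We may assume that the point is $0$ and that $P=\{x_N<0\}$. Then $0\in\Sigma$, and $a(t_i)=u(0,t_i)\to a_0$ by Theorem 1.

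The function $\mathcal E$ is bounded. For fixed $y$ and $s>0$, (11) gives
$$\mathcal E(\sqrt t\,y,st)\le e^{\delta|y|/\sqrt s}\,\mathcal E(0,st)\to0\quad\text{as }t\to0.$$
By (6) and the self-similarity of $v$, it follows that $u(\sqrt t\,y,t)\to v(y,1)$.

Hence the functions $y\mapsto h^{t_i}(\sqrt{t_i}\,y)$ converge locally in measure to $\sigma_P(v(\cdot,1)-a_0)$. They are uniformly bounded and have uniformly bounded Laplacians, so they converge in $C^1_{\rm loc}$.

For $y_N>0$ we have $v(y,1)=a_0\operatorname{erfc}(y_N/2\beta)$, so the limit has nonzero gradient at $0$. Thus $\nabla h^{t_i}(0)\ne0$ for large $i$. Lemma 9 and Theorem 2 finish the proof. ∎

## 6. Proof of Theorem 3

For each set in the list, the isometries preserving it act transitively on its boundary. By uniqueness of $u$, the boundary is stationary isothermic.

Conversely, suppose $u=a(t)$ on $\Sigma$ for all $t>0$. The set $\Sigma$ is nonempty because $\mathbb R^N$ is connected. Call $z\in\Sigma$ *regular* if $\nabla h^t(z)\ne0$ for some $t$. By Lemma 9, the regular points form a $C^2$ hypersurface that is relatively open in $\Sigma$.

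### Step 1. The Laplace transform

Put
$$w=\int_0^\infty e^{-t}u\,dt,\qquad \hat a=\int_0^\infty e^{-t}a(t)\,dt,\qquad h=\sigma(w-\hat a)=\int_0^\infty e^{-t}h^t\,dt .$$
Then $0<w<1$, $h=0$ on $\Sigma$, and
$$\Delta h=w-\chi_\Omega\quad\text{in }\mathbb R^N.\tag{13}$$
Thus $h\in C^{1,\theta}_{\rm loc}$ for every $\theta<1$. The right side of (13) never vanishes, so $\Sigma$ has empty interior.

The bounds $|h^t|\le C$ and $|\Delta h^t|\le C/t$ give $|\nabla h^t|\le Ct^{-1/2}$. So $\nabla h=\int_0^\infty e^{-t}\nabla h^t\,dt$, and every $z\in\Sigma$ with $\nabla h(z)\neq0$ is regular.

We have $\sigma_-\Delta w=w$ in $\Omega^-$ and $\sigma_+\Delta(1-w)=1-w$ in $\Omega^+$. The maximum principle holds for bounded solutions of these equations in any open set, by comparison with $\varepsilon\sum_i\cosh(x_i/\sqrt{\sigma_\pm})$. It gives $w<\hat a$ in $\Omega^-$ and $w>\hat a$ in $\Omega^+$. By (13),
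$$|h|\text{ is positive and superharmonic in }\mathbb R^N\setminus\Sigma.\tag{14}$$

### Step 2. A cone criterion for regularity

*Let $z\in\Sigma$. Let $O\subset S^{N-1}$ be a domain with nonempty smooth boundary and first Dirichlet eigenvalue $\lambda<2N$. If the truncated cone $\{z+r\xi:0<r\le r_0,\ \xi\in\overline O\}$ misses $\Sigma$ for some $r_0>0$, then $z$ is regular.*

To prove this, let $\psi>0$ be the first eigenfunction, and define $\nu\in(0,2)$ by $\nu(\nu+N-2)=\lambda$. The function $r^\nu\psi(\xi)$ is harmonic. By (14) and the maximum principle, $|h|\ge\varepsilon r^\nu\psi$ in the truncated cone, for some $\varepsilon>0$. If $\nabla h(z)=0$, then $|h|=O(r^{1+\theta})$ for every $\theta<1$, which contradicts $\nu<2$. This proves the criterion.

A cap slightly smaller than a hemisphere has eigenvalue close to $N-1<2N$. So we obtain the following special case.

**(R)** Let $D\subset\mathbb R^N\setminus\Sigma$ be open and convex, and let $z\in\Sigma\cap\partial D$. If the tangent cone $\bigcup_{k>0}k(D-z)$ is a half-space, then $z$ is regular.

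In particular, every nearest point of $\Sigma$ to a point outside $\Sigma$ is regular. Since $\Sigma$ has empty interior, the regular points are dense in $\Sigma$.

### Step 3. The case where $a$ is not constant

*Every point of $\Sigma$ is regular.* Choose $t$ with $a'(t)\ne0$, and suppose $z\in\Sigma$ is not regular. By Lemma 9, for one choice of sign,
$$\pm h^t(z+y)=Q(y)+o(|y|^2),$$
where $Q$ is a quadratic form with $\Delta Q=|a'(t)|>0$. On the unit sphere, $\Delta_{S^{N-1}}Q+2NQ=\Delta Q>0$. Multiplying by $Q_+\not\equiv0$ and integrating over the sphere gives
$$\int|\nabla_{S^{N-1}} Q_+|^2<2N\int Q_+^2 .$$
The same inequality holds for $(Q-\varepsilon)_+$ when $\varepsilon>0$ is a small regular value of $Q|_{S^{N-1}}$.

Hence $\{Q>\varepsilon\}\cap S^{N-1}$ contains a domain $O$ as in Step 2. We can take a suitable component, or a hemisphere if this set is the whole sphere. On a small truncated cone over $\overline O$ we have $h^t\ne0$, so that cone misses $\Sigma$. By Step 2, $z$ is regular, a contradiction.

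*The shape of $\Sigma$.* The set $\Sigma$ is therefore a closed embedded $C^2$ hypersurface. By Theorem 2, each component is an open and closed subset of a model, and hence a whole model. By Theorem 1, the function $a(t)$ determines $a_1$ and $a_2$, and so determines $p_1$ and $p_2$. Thus all the components are congruent.

If $p_1=0$, they are disjoint hyperplanes, hence parallel, and we go to Step 5. Otherwise, exchanging the phases if necessary, we may assume $p_1<0$. In suitable coordinates one component is then $\partial Z$, where
$$Z=\{r<R\},\qquad r=(x_1^2+\dots+x_k^2)^{1/2},\qquad k\ge2,$$
and $\Omega^+$ lies on its inner side.

No other component lies in $Z$. Indeed, its convex hull would contain a closed ball of radius $R$, and $Z$ contains no such ball. So $Z\subset\Omega^+$. By uniqueness for the bounded Dirichlet problem, $w$ depends only on $r$ in $Z$. Since $h\in C^1$, the exterior Cauchy data of $w$ on $\partial Z$ are constant.

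Let $W(r)$, for $r\ge R$, be the radial solution of $\sigma_-\Delta W=W$ with these Cauchy data. Let $D$ be the component of $\Omega^-$ adjacent to $\partial Z$. The function $w-W$, extended by $0$ into $Z$, is a weak solution of $\sigma_-\Delta f=f$ near $\partial Z$. By analyticity it vanishes there, and therefore $w=W$ throughout $D$.

Let $(R,R')$ be the maximal interval on which $W<\hat a$. The shell $\{R<r<R'\}$ is connected and meets $D$. It contains no point of $\partial D$, since $W=w=\hat a$ at such points. So it lies in $D$.

If $R'<\infty$, then $h=0$ on $\{r=R'\}$. By (14), this set is a component of $\Sigma$. It is not congruent to $\partial Z$, a contradiction. Hence $R'=\infty$, and $\Omega=Z$ up to a null set.

### Step 4. The case where $a$ is constant

We show that $\Sigma$ is a union of parallel hyperplanes.

By Theorem 1, $a=a_0$ and $p_1=0$ on the regular set. The regular set is therefore smooth, and $a_2=0$ gives $p_2=0$. So $\Sigma$ coincides with a hyperplane near each regular point.

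**(a) Every component $D$ of $\mathbb R^N\setminus\Sigma$ is convex.** Let $\rho=\operatorname{dist}(\cdot,\Sigma)$, let $y\in D$, and let $z$ be a nearest point of $\Sigma$ to $y$. By (R), $z$ is regular. So near $z$ the set $\Sigma$ is a hyperplane $\Pi$ orthogonal to $y-z$. Near $y$, the function $\rho$ is then at most the affine function $\operatorname{dist}(\cdot,\Pi)$, with equality at $y$.

A continuous function on a segment that has a local upper affine support at every point is concave. Hence, on any segment in $D$, $\rho$ is at least the smaller of its two endpoint values. It follows that the set of pairs $(x,y)\in D\times D$ with $[x,y]\subset D$ is closed in $D\times D$. It is also open and nonempty, so it is all of $D\times D$.

**(b) Heat flow in a wedge.** For a convex domain $D$, let $q_D$ be the bounded solution of $q_t=\Delta q$ in $D$ with initial value $1$ and boundary value $0$. Consider the wedge
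$$\mathcal W=\{0<\phi<\pi/\nu\}\times\mathbb R^{N-2},\qquad \nu\ge1,$$
where $(r,\phi)$ are polar coordinates in the first two variables. We claim that, on the face $\phi=0$ and for fixed $t$,
$$|\nabla q_{\mathcal W}|\sim A(\nu)\,t^{-\nu/2}r^{\nu-1}\quad\text{as }r\to0,\qquad A(\nu)>0.\tag{15}$$

By scaling, $q_{\mathcal W}=\Theta(r/\sqrt t,\phi)$, where $0<\Theta\le1$ and $\Delta\Theta+\frac r2\Theta_r=0$. Expand $\Theta=\sum_{n\geq1} f_n(r)\sin n\nu\phi$. Each $f_n$ is a bounded solution of
$$f''+\Big(\frac1r+\frac r2\Big)f'-\frac{n^2\nu^2}{r^2}f=0.$$
The indices of this equation at $r=0$ are $\pm n\nu$. So $f_n$ is a multiple of the solution asymptotic to $r^{n\nu}$. Since $f_1>0$, we have $f_1\sim c_1r^\nu$ with $c_1>0$.

For $n\ge2$, the function $r^{3\nu/2}$ is a supersolution on $(0,1]$. Hence $|f_n(r)|\le|f_n(1)|r^{3\nu/2}$ there. By Parseval's identity,
$$\varepsilon^{-\nu}\Theta(\varepsilon r,\phi)\to c_1r^\nu\sin\nu\phi\quad\text{in }L^2(\{\tfrac12<r<2\})\text{ as }\varepsilon\to0.$$
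Odd reflection and interior elliptic estimates improve this to $C^1$ convergence near $(r,\phi)=(1,0)$. This proves (15), with $A(\nu)=c_1\nu$.

**(c) Every component $F$ of the regular set is a whole hyperplane.** The set $F$ is open in some hyperplane $\Pi$. Let $D^\pm$ be the components of $\Omega^\pm$ adjacent to $F$. They are convex by (a), so they lie on opposite sides of $\Pi$.

The relative interior of $\overline{D^\pm}\cap\Pi$ is convex and contains $F$. By (R), it consists of regular points. So it equals $F$, and $F$ is convex.

Suppose $F\ne\Pi$. Fix a point of $F$, and choose as origin a nearest point of $\Pi\setminus F$ to it. The origin lies in $\overline F\setminus F$, so it is a non-regular point of $\Sigma$. A ball of $\Pi$ contained in $F$ touches the origin, so $F_\infty=\bigcup_{k>0}kF$ is an open half of $\Pi$.

The tangent cones $\mathcal W^\pm=\bigcup_{k>0}kD^\pm$ are open and convex. Each lies on one side of $\Pi$, and its closure contains $\overline{F_\infty}$. So each is a wedge with face $F_\infty$, of some opening $\pi/\nu_\pm$. By (R), neither is a half-space, so $\nu_\pm>1$.

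Since $a$ is constant, uniqueness gives
$$u-a=(1-a)\,q_{D^+}(x,\alpha^2t)\ \text{ in }D^+,\qquad a-u=a\,q_{D^-}(x,\beta^2t)\ \text{ in }D^-.$$
Now $h^t\in C^1$ and $\alpha(1-a)=\beta a$. Hence
$$\alpha\,|\nabla q_{D^+}(x,\alpha^2t)|=\beta\,|\nabla q_{D^-}(x,\beta^2t)|\qquad(x\in F,\ t>0).\tag{16}$$

By scaling, (16) also holds for $kD^\pm$ on $kF$. As $k\to\infty$, the domains $kD^\pm$ increase to $\mathcal W^\pm$. By monotone convergence of Dirichlet heat kernels, $q_{kD^\pm}$ increases to $q_{\mathcal W^\pm}$. Odd reflection and interior estimates show that the gradients converge on $F_\infty$. So (16) holds for the two wedges on $F_\infty$.

Taking $t=1$ and using (15), we get
$$A(\nu_+)\,\alpha^{1-\nu_+}r^{\nu_+-1}\sim A(\nu_-)\,\beta^{1-\nu_-}r^{\nu_--1}\quad\text{as }r\to0.$$
This forces $\nu_+=\nu_-$. Since $\nu_\pm>1$, it then forces $\alpha=\beta$, a contradiction. Hence $F=\Pi$.

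The components of the regular set are thus disjoint hyperplanes, so they are parallel. Their union is dense in $\Sigma$, so $\Sigma$ is also a union of parallel hyperplanes.

### Step 5. Parallel hyperplanes

In the remaining cases, $\Sigma=X\times\mathbb R^{N-1}$, where $X\subset\mathbb R$ is closed, nonempty and nowhere dense.

By (R), every finite endpoint of an interval of $\mathbb R\setminus X$ is regular. It therefore separates an interval of $\Omega^+$, of some length $\ell_+\in(0,\infty]$, from an interval of $\Omega^-$, of some length $\ell_-\in(0,\infty]$.

In each layer, $w$ is the unique bounded solution of the equation in Step 1 with boundary value $\hat a$, so it can be written down explicitly. Continuity of $\nabla h$ across the common boundary then reads
$$\alpha(1-\hat a)\tanh\frac{\ell_+}{2\alpha}=\beta\,\hat a\,\tanh\frac{\ell_-}{2\beta},\qquad\text{where }\tanh\infty=1.$$
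The number $\hat a$ is the same at every endpoint, so each of $\ell_+,\ell_-$ determines the other.

Start at one endpoint and move from interval to interval in both directions. The lengths alternate between two fixed values $\ell_+$ and $\ell_-$, so the closures of these intervals cover $\mathbb R$. There are three possibilities:

- If both lengths are infinite, $\Omega$ is a half-space.
- If exactly one is finite, $\Omega$ is a slab or the complement of a slab.
- If both are finite, $\Omega$ is a periodic laminate. ∎
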